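\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,a4wide}

\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\n}[1]{\left\|{#1}\right\|}
\newcommand{\ndot}{\left\|\cdot\right\|}
\newcommand{\ninf}[1]{\left\|{#1}\right\|_\infty}
\newcommand{\set}[2]{\left\{{#1}\;:\;{#2}\right\}}
\newcommand{\tri}{|\kern-.9pt|\kern-.9pt|}
\DeclareMathOperator{\lspan}{span}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}
\title[A short proof of an approximation theorem]{A short proof of the Smith--Troyanski theorem on approximation of norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
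Smith and Troyanski gave a sufficient condition, in terms of a system of projections, for the equivalent norms on a possibly non-separable Banach space to be approximable by polyhedral norms and by $C^\infty$-smooth norms. We give a short proof of their main theorem, under slightly weaker hypotheses. The proof rests on one $w^*$-compact set, which is defined by two inequalities. We also recover the applications to preduals of Lorentz spaces, to Orlicz and Nakano spaces, and to spaces $C(K)$ with $K$ of arbitrarily large scattered height.
\end{abstract}

\maketitle

\section{Introduction}

All Banach spaces in this note are real. A norm is \emph{polyhedral} if the finite-dimensional sections of its unit ball are polytopes, and \emph{$C^\infty$-smooth} if it has Fr\'echet derivatives of all orders away from the origin. A norm $\ndot$ is \emph{approximated} by the norms of some class if, for every $\ep>0$, the class has a member lying between $\ndot$ and $(1+\ep)\ndot$. For brevity, we call a norm \emph{approximable} if it is approximated by polyhedral norms and also by $C^\infty$-smooth norms.

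On a separable space, the existence of one equivalent norm of either kind implies that every equivalent norm is approximated by norms of that kind \cite{dfh,ht}. The first complete result for a non-separable space is due to Bible and Smith.

\begin{thm}[{\cite[Theorem 1.7]{bs}}]
For every set $\Gamma$, all equivalent norms on $c_0(\Gamma)$ are approximable.
\end{thm}

Smith and Troyanski \cite{st} developed the method of \cite{bs} into a general theorem \cite[Theorem 3.5]{st}, from which all their examples are derived. It concerns spaces with a system of projections, and a function $\theta$ on the dual that plays the part of the $\ell_1$-norm. If $\theta$ is finite on a boundary of a $w^*$-compact norming set, then a small perturbation of that set has a boundary consisting of finitely supported functionals, whose components lie in prescribed subspaces.

The proofs in \cite{bs,st} split the set according to the size of $\theta$, attach to each functional a two-parameter family of finitely supported ones, and dilate the resulting pieces by different factors. It is then necessary to identify the $w^*$-limits of these families, and to write the infinitely supported limits as infinite convex combinations.

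Our aim is to give a proof that needs none of these steps. We admit \emph{every} perturbation $g$ of a functional $f$ that is close to $f$ in norm, and whose components are the closer to those of $f$ the larger the support of $g$ is. This is a closed condition, and it forces $g=f$ when the support is infinite. It remains to find, for a given vector $x$, one finitely supported $g$ of this kind with $g(x)\geqslant f(x)$. As $g$ may depend on $x$, a single truncation and a single correction suffice.

Several ingredients are borrowed. The functions $\rho$ and $\theta$, admissible families, and the use of radii that decrease geometrically with the size of the support come from \cite{st}. The idea of truncating a functional at a level, and compensating by a multiple of a `sign functional', is in \cite{bs,st}. Enlarging a dual ball by $w^*$-null perturbations goes back at least to \cite{dfh}. The new ingredients are Definition \ref{companion} and the choice of level in Lemma \ref{key}.

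Section \ref{sect_comp} contains the two lemmas on which the argument turns. In Section \ref{sect_main} we prove the main theorem, Theorem \ref{main}, using no result from \cite{bs,st}. To pass from boundaries to norms we then quote the same two theorems as \cite{st} does. The last two sections, which are not needed for the main theorem, recover the examples.

\section{Companions of a functional}\label{sect_comp}

Let $(P_\gamma)_{\gamma\in\Gamma}$ be non-zero bounded projections on a Banach space $X$, and write $f_\gamma=P_\gamma^*f$ for $f\in X^*$. We assume that
\begin{enumerate}
\item $P_\beta P_\gamma=0$ for distinct $\beta,\gamma\in\Gamma$,
\item the ranges of the $P_\gamma$ span a dense subspace of $X$, and
\item $(\n{f_\gamma})_{\gamma\in\Gamma}\in c_0(\Gamma)$ for every $f\in X^*$.
\end{enumerate}
In place of (3), it is assumed in \cite{st} that $\sup_\gamma\n{P_\gamma}<\infty$ and that the ranges of the $P_\gamma^*$ span a norm-dense subspace of $X^*$. These assumptions imply (3), because $f\mapsto(\n{f_\gamma})_\gamma$ is then a Lipschitz map into $\ell_\infty(\Gamma)$ that takes a dense set into $c_0(\Gamma)$.

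Put $\supp(f)=\set{\gamma}{f_\gamma\neq0}$ and $\ninf{f}=\sup_\gamma\n{f_\gamma}$. Each map $f\mapsto\n{f_\gamma}$ is $w^*$-lower semicontinuous, and by (2) a functional is determined by its components. For finite $F\subseteq\Gamma$, consider the $w^*$-closed subspace
\[
W_F\;=\;\set{f\in X^*}{\supp(f)\subseteq F}\;=\;\lspan(P_\gamma^*X^*)_{\gamma\in F},
\]
and let
\[
\rho(F)\;=\;\sup\set{\n{f}}{f\in W_F,\ \ninf{f}\leqslant1}.
\]
The function $\rho$ increases with $F$, and $1\leqslant\rho(F)\leqslant|F|$ unless $F$ is empty, in which case $\rho(F)=0$. By (3), the level sets $G_t(f)=\set{\gamma}{\n{f_\gamma}>t}$, $t>0$, are finite. Define
\[
\theta(f)\;=\;\int_0^\infty\rho(G_t(f))\,\mathrm{d}t\;\in\;[0,\infty].
\]
The integrand is constant between consecutive values of $\n{f_\gamma}$, and summing over these intervals gives the series by which $\theta$ is defined in \cite{st}.

\begin{defn}\label{companion}
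Let $f,g\in X^*$ and $\ep>0$. We call $g$ an \emph{$\ep$-companion} of $f$ if
\[
\n{g-f}\leqslant\ep\qquad\text{and}\qquad\rho(F)\ninf{g-f}\leqslant\ep\quad\text{for all finite }F\subseteq\supp(g).
\]
\end{defn}

In particular, every functional is an $\ep$-companion of itself.

\begin{lem}\label{closed}
Let $C\subseteq X^*$ be $w^*$-compact, and let $E$ be the set of all $\ep$-companions of elements of $C$. Then $E$ is $w^*$-compact, and every element of $E\setminus C$ has finite support.
\end{lem}

\begin{proof}
The pairs $(f,g)$ satisfying Definition \ref{companion} form a $w^*$-closed subset of $X^*\times X^*$. Indeed, the first condition is closed. The second fails precisely when there are $\gamma$ and a finite set $F$ such that
\[
\rho(F)\n{g_\gamma-f_\gamma}>\ep\qquad\text{and}\qquad g_\beta\neq0\quad\text{for all }\beta\in F,
\]
and these are finitely many open conditions. The pairs with $f\in C$ therefore form a bounded closed set, which is compact, and $E$ is its projection.

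If $g\neq f$ is an $\ep$-companion of $f$, then $\rho$ is bounded on the finite subsets $F$ of $\supp(g)$. The net of sums $\sum_{\gamma\in F}g_\gamma/\n{g_\gamma}$ is then bounded, so it has a $w^*$-cluster point $h$. We have $\n{h_\gamma}=1$ for every $\gamma\in\supp(g)$, so $\supp(g)$ is finite by (3).
\end{proof}

The next lemma is the only place where the finiteness of $\theta$ is used.

\begin{lem}\label{key}
Let $f\in X^*$ satisfy $\theta(f)<\infty$, and let $x\in X$ and $\ep>0$. Then $f$ has a finitely supported $\ep$-companion $g$ such that $g(x)\geqslant f(x)$.
\end{lem}

\begin{proof}
We may assume that $f\neq0$. Put $\delta=\ep/3$ and, for $s>0$,
\[
r(s)\;=\;\rho(G_s(f))\qquad\text{and}\qquad\omega_s\;=\;\sum_{\gamma\in G_s(f)}\frac{f_\gamma}{\n{f_\gamma}},
\]
so that $\n{\omega_s}\leqslant r(s)$ and $\ninf{\omega_s}\leqslant1$. Since $r$ is integrable, there is $\tau\in(0,\ninf{f})$ with $\int_0^\tau r(s)\,\mathrm{d}s\leqslant\delta$. Let
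\[
m\;=\;\sup_{0<s\leqslant\tau}\frac{|\omega_s(x)|}{r(s)}\;\leqslant\;\n{x},
\]
and choose $t\in(0,\tau]$ and a sign $\sigma$ such that $\sigma\omega_t(x)/r(t)\geqslant m/2$. Define
\[
u\;=\;\int_0^t\omega_s\,\mathrm{d}s\qquad\text{and}\qquad g\;=\;f-u+\frac{2\delta\sigma}{r(t)}\,\omega_t.
\]
The integrand is a step function dominated in norm by $r$, so the integral is an absolutely convergent series in $X^*$. Moreover, $\n{u}\leqslant\delta$ and $u(x)\leqslant m\delta$. It follows that
\[
\n{g-f}\;\leqslant\;\delta+2\delta\;=\;\ep\qquad\text{and}\qquad g(x)\;\geqslant\;f(x)-m\delta+m\delta\;=\;f(x).
\]
We have $u_\gamma=tf_\gamma/\n{f_\gamma}$ if $\gamma\in G_t(f)$, and $u_\gamma=f_\gamma$ otherwise. Hence $\ninf{u}\leqslant t$, and $\supp(g)$ is contained in the finite set $G_t(f)$. As $r$ is non-increasing, $tr(t)\leqslant\int_0^tr(s)\,\mathrm{d}s\leqslant\delta$, and so
\[
\rho(\supp(g))\ninf{g-f}\;\leqslant\;r(t)\left(t+\frac{2\delta}{r(t)}\right)\;\leqslant\;\ep.\qedhere
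\]
\end{proof}

\section{The approximation theorem}\label{sect_main}

We first collect some terminology. A subset $B$ of a bounded set $C\subseteq X^*$ is a \emph{boundary} of $C$ if every $x\in X$ attains its supremum over $C$ at a point of $B$. By a boundary of a norm we mean a boundary of its dual unit ball. The set $C$ is \emph{norming} for a subspace $V\subseteq X$ if, for some $c>0$, we have $\sup_{f\in C}f(x)\geqslant c\n{x}$ for all $x\in V$. Given a linear subspace $A\subseteq X^*$, we call $D\subseteq X^*$ \emph{$A$-attaining} if $D$ is $w^*$-compact and $D\cap A$ is a boundary of $D$.

Following \cite{fpst}, a set $S\subseteq X^*$ is \emph{$w^*$-LRC} if each of its points has a $w^*$-neighbourhood that meets $S$ in a relatively norm-compact set. Countable unions of such sets are called \emph{$\sigma$-$w^*$-LRC}, and countable unions of $w^*$-compact sets are called \emph{$w^*$-$K_\sigma$}. The next two results are used only after Theorem \ref{main} has been proved.

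\begin{thm}[{\cite[Theorem 2.1]{b} and \cite[Theorem 7]{fpst}}]\label{quoted1}
If the norm of a Banach space has a boundary that is $\sigma$-$w^*$-LRC and $w^*$-$K_\sigma$, then it is approximable.
\end{thm}

\begin{thm}[{\cite[Theorem 2.3]{s}}]\label{quoted2}
In a dual Banach space, the linear span of a $\sigma$-$w^*$-LRC and $w^*$-$K_\sigma$ set has the same two properties.
\end{thm}

We return to the setting of Section \ref{sect_comp}. Let $A_\gamma$ be a linear subspace of $P_\gamma^*X^*$ for each $\gamma\in\Gamma$. Write $A=\lspan(A_\gamma)_{\gamma\in\Gamma}$ and, for finite $F\subseteq\Gamma$,
\[
A_F\;=\;\lspan(A_\gamma)_{\gamma\in F}\qquad\text{and}\qquad V_F\;=\;\lspan(P_\gamma X)_{\gamma\in F}.
\]
The ball $B_{W_F}$ is norming for $V_F$, because $\sum_{\gamma\in F}P_\gamma$ is a bounded projection onto $V_F$ whose adjoint has range $W_F$.

\begin{defn}[{\cite[Definition 3.4]{st}}]
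The family $(A_\gamma)_{\gamma\in\Gamma}$ is \emph{admissible} if, whenever $F\subseteq\Gamma$ is finite, $C\subseteq W_F$ is $w^*$-compact and norming for $V_F$, and $\ep>0$, there is an $A_F$-attaining set $D$ with $C\subseteq D\subseteq C+\ep B_{W_F}$.
\end{defn}

For instance, $(P_\gamma^*X^*)_{\gamma\in\Gamma}$ is admissible, as we can take $D=C$. A translation allows us to apply the definition to sets that are not norming.

\begin{lem}\label{translate}
Let $(A_\gamma)_{\gamma\in\Gamma}$ be admissible, let $F\subseteq\Gamma$ be finite, let $L\subseteq W_F$ be non-empty and $w^*$-compact, and let $\delta>0$. Then there is an $A_F$-attaining set $D$ such that
\[
L+\delta B_{W_F}\;\subseteq\;D\;\subseteq\;L+2\delta B_{W_F}.
\]
\end{lem}

\begin{proof}
Fix $f\in L$. We claim that $\n{a-f}<\delta$ for some $a\in A_F$. This is clear if $f=0$. Otherwise, take a unit vector $x$ and $\eta\in(0,\delta)$ with $f(x)>2\eta$, and apply admissibility to $\{f\}\cup\eta B_{W_F}$ and $\eta$. This yields an element $a\in A_F$ of $(f+\eta B_{W_F})\cup2\eta B_{W_F}$ such that $a(x)\geqslant f(x)>2\eta$. Necessarily $\n{a-f}\leqslant\eta$, which proves the claim.

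Now $L-a+\delta B_{W_F}$ contains a positive multiple of $B_{W_F}$, so it is norming for $V_F$. Apply admissibility to this set and $\delta$, and translate the result by $a$.
\end{proof}

The following theorem contains \cite[Theorem 3.5]{st}. There, $C$ is also required to be norming for $X$, and the conclusion has $B\subseteq D$ in place of $C\subseteq D$.

\begin{thm}\label{main}
Let $(A_\gamma)_{\gamma\in\Gamma}$ be admissible, and let $C\subseteq X^*$ be a $w^*$-compact set having a boundary $B$ on which $\theta$ is finite. Then, for every $\ep>0$, there is a $w^*$-compact set $D$ such that
\[
C\;\subseteq\;D\;\subseteq\;C+\ep B_{X^*}\qquad\text{and}\qquad D\cap A\text{ is a boundary of }D.
\]
\end{thm}

\begin{proof}
It is enough to obtain the conclusion with $3\ep$ in place of $\ep$. Let $E$ be the set of $\ep$-companions of elements of $C$. Then $C\subseteq E\subseteq C+\ep B_{X^*}$, and $E$ is $w^*$-compact by Lemma \ref{closed}.

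The finitely supported elements of $E$ form a boundary of $E$. To see this, let $x\in X$ attain its maximum over $E$ at $e$. If $e$ has infinite support, then $e\in C$ by Lemma \ref{closed}, so $e(x)\leqslant b(x)$ for some $b\in B$. Lemma \ref{key} provides a finitely supported $g\in E$ with $b(x)\leqslant g(x)$, and the maximum is attained at $g$ as well.

If $A_\gamma=P_\gamma^*X^*$ for all $\gamma$, the proof is already finished. In general, put $E_F=E\cap W_F$ for each finite $F\subseteq\Gamma$, and use Lemma \ref{translate} to choose an $A_F$-attaining set $D_F$ with
\begin{equation}\label{sandwich}
E_F+2^{-|F|}\ep B_{W_F}\;\subseteq\;D_F\;\subseteq\;E_F+2^{1-|F|}\ep B_{W_F}.
\end{equation}
(If $E_F$ is empty, let $D_F$ be empty.) Define
\[
D\;=\;E\cup\bigcup_FD_F,
\]
so that $C\subseteq D\subseteq C+3\ep B_{X^*}$.

We check that $D$ is $w^*$-closed. Let $d$ be the $w^*$-limit of a net $d^\alpha\in D_{F^\alpha}$, and choose $e^\alpha\in E_{F^\alpha}$ with $\n{d^\alpha-e^\alpha}\leqslant2^{1-|F^\alpha|}\ep$. After passing to a subnet, $e^\alpha$ $w^*$-converges to some $e\in E$, and $F^\alpha$ converges to some set $G$ in the compact space $\{0,1\}^\Gamma$. If $G$ is infinite, then $|F^\alpha|\to\infty$ and $d=e\in E$. If $G$ is finite, then $G\subseteq F^\alpha$ eventually. Also $d,e\in W_G$, since each $\gamma\notin G$ is eventually outside $F^\alpha$. Either $F^\alpha=G$ frequently, in which case $d\in D_G$, or $|F^\alpha|>|G|$ eventually. In the latter case $\n{d-e}\leqslant2^{-|G|}\ep$, and again $d\in D_G$, by \eqref{sandwich}.

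Thus $D$ is $w^*$-compact, and every $x\in X$ attains its maximum over $D$. If it does so on $E$, then it does so on some $E_F\subseteq D_F$, by the second paragraph. In every case, therefore, the maximum is attained on some $D_F$, and hence at a point of $D_F\cap A_F\subseteq D\cap A$.
\end{proof}

We deduce \cite[Corollaries 3.6--3.8]{st}.

\begin{cor}\label{norms}
Let $(A_\gamma)_{\gamma\in\Gamma}$ be an admissible family of $\sigma$-$w^*$-LRC and $w^*$-$K_\sigma$ subspaces. An equivalent norm on $X$ is approximable if $\theta$ is finite on one of its boundaries. In particular, if $\theta$ is finite on $X^*$, then all equivalent norms on $X$ are approximable.
\end{cor}

\begin{proof}
Write $A_\gamma=\bigcup_nS_{\gamma,n}=\bigcup_nK_{\gamma,n}$, where $S_{\gamma,n}$ is $w^*$-LRC and $K_{\gamma,n}\subseteq nB_{X^*}$ is $w^*$-compact. The $w^*$-open set $\set{f}{f_\gamma\neq0}$ contains $A_\gamma\setminus\{0\}$ and misses every other $A_\beta$, so $\bigcup_\gamma S_{\gamma,n}\setminus\{0\}$ is $w^*$-LRC. The set $\{0\}\cup\bigcup_\gamma K_{\gamma,n}$ is $w^*$-compact, because a net in it either lies frequently in one $K_{\gamma,n}$ or is $w^*$-null, by (1) and (2). Hence $\bigcup_\gamma A_\gamma$ is $\sigma$-$w^*$-LRC and $w^*$-$K_\sigma$, and so is $A$, by Theorem \ref{quoted2}.

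Let $C$ be the dual unit ball of the given norm $\ndot'$, and let $\ep>0$. As $C$ contains a multiple of $B_{X^*}$, Theorem \ref{main} gives an $A$-attaining set $D$ with $C\subseteq D\subseteq(1+\ep)C$. The norm $\tri x\tri=\max_{f\in D}|f(x)|$ lies between $\ndot'$ and $(1+\ep)\ndot'$. Its boundary $(D\cup(-D))\cap A$ is $\sigma$-$w^*$-LRC and $w^*$-$K_\sigma$, so it is approximable by Theorem \ref{quoted1}. Since $\ep$ is arbitrary, $\ndot'$ is approximable.
\end{proof}

\begin{cor}\label{rankone}
If every $P_\gamma$ has rank one and $\theta$ is finite on $X^*$, then all equivalent norms on $X$ are approximable.
\end{cor}

\begin{proof}
Take $A_\gamma=P_\gamma^*X^*$, which is norm $\sigma$-compact.
\end{proof}

In particular, this applies to the coordinate projections of a shrinking bounded Markushevich basis, whenever $\theta$ is finite on $X^*$.

\section{Examples with a symmetric basis}

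Let $\Gamma$ be infinite and let $(e_\gamma)_{\gamma\in\Gamma}$ be a symmetric basis of $X$, with coordinate functionals $e_\gamma^*$. After an equivalent renorming, permutations of the basis and changes of sign are isometries \cite[Section 3.a]{lt}. Fix distinct points $\gamma_1,\gamma_2,\dots$ of $\Gamma$, and put $\mu(0)=0$,
\[
\lambda(n)\;=\;\n{e_{\gamma_1}+\dots+e_{\gamma_n}}\qquad\text{and}\qquad\mu(n)\;=\;\n{e^*_{\gamma_1}+\dots+e^*_{\gamma_n}}.
\]
Both sequences are non-decreasing, and $\lambda(n)\mu(n)=n$ \cite[Proposition 3.a.6]{lt}. The two tests below are those of \cite[Theorem 4.3 and Corollary 4.5]{st}, where the basis is assumed to be shrinking (which implies that $\mu(n)\to\infty$).

\begin{prop}\label{tests}
All equivalent norms on $X$ are approximable, provided that
\begin{enumerate}
\item[(a)] $\mu(n)\to\infty$ and the vectors $y_n=\sum_{k=1}^n(\mu(k)-\mu(k-1))e_{\gamma_k}$ are bounded, or
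\item[(b)] the vectors $z_n=\sum_{k=1}^ne_{\gamma_k}/\lambda(k)$ are bounded.
\end{enumerate}
\end{prop}

\begin{proof}
Multiplying the basis by a positive constant changes neither $y_n$ nor $z_n$, so we assume that it is normalized. Let $P_\gamma x=e_\gamma^*(x)e_\gamma$. Then $\n{f_\gamma}=|f(e_\gamma)|$ and $\rho(F)=\mu(|F|)$.

Assume (a). If $|f(e_\gamma)|>t$ on a finite set $F$, then $t\mu(|F|)\leqslant\n{f}$, so property (3) holds. Let $a_1\geqslant a_2\geqslant\dots$ be the non-increasing rearrangement of the numbers $|f(e_\gamma)|$. By symmetry,
\[
\theta(f)=\int_0^\infty\sum_{k:\,a_k>t}(\mu(k)-\mu(k-1))\,\mathrm{d}t=\sum_{k=1}^\infty a_k(\mu(k)-\mu(k-1))\leqslant\n{f}\sup_n\n{y_n},
\]
and Corollary \ref{rankone} applies.

Assume (b). Since $\mu(k)=k/\lambda(k)$, we have $0\leqslant\mu(k)-\mu(k-1)\leqslant1/\lambda(k)$, whence $\n{y_n}\leqslant\n{z_n}$. Also $\mu(n)\n{z_n}\geqslant\sum_{k\leqslant n}1/\lambda(k)\geqslant\sum_{k\leqslant n}1/k$. Thus (a) holds.
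\end{proof}

Each of the following spaces is the completion of the finitely supported functions on $\Gamma$ in the norm indicated. By Proposition \ref{tests}, all its equivalent norms are approximable.

\begin{example}
Let $w_1\geqslant w_2\geqslant\dots>0$ and $\sum_kw_k=\infty$. The norm of the Lorentz predual $d_*(w,1,\Gamma)$ is the supremum of $\sum_{\gamma\in F}|x(\gamma)|/(w_1+\dots+w_{|F|})$ over non-empty finite sets $F$. Here $\mu(n)=w_1+\dots+w_n$ and $\n{y_n}=1$, so (a) holds.
\end{example}

\begin{example}
Let $M$ be a non-degenerate Orlicz function such that
\[
\sum_{k=1}^\infty M\big(M^{-1}(1/k)/K\big)\;<\;\infty
\]
for some $K>1$. The Orlicz space $h_M(\Gamma)$ has norm $\inf\set{c>0}{\phi(x/c)\leqslant1}$, where $\phi(x)=\sum_\gamma M(|x(\gamma)|)$. As $1/\lambda(k)=M^{-1}(1/k)$, the numbers $\phi(z_n/K)$ are bounded. The convexity of $\phi$ gives (b).
\end{example}

\begin{example}
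Let $1\leqslant p_1\leqslant p_2\leqslant\dots$, with $\sum_kk^{-1}K^{-p_k}<\infty$ for some $K>1$. The symmetric Nakano space $h^S_{(p_k)}(\Gamma)$ is normed in the same way, with $\phi(x)$ the supremum of $\sum_k|x(\beta_k)|^{p_k}$ over sequences of distinct points $\beta_k\in\Gamma$. We have $\lambda(n)\geqslant1$ and $\sum_{k\leqslant n}\lambda(n)^{-p_k}=1$, so $\lambda(n)^{-p_n}\leqslant1/n$. The numbers $b_k=1/(K\lambda(k))\leqslant1$ are non-increasing, so $b_i^{p_k}\leqslant b_i^{p_i}+b_k^{p_k}$ for all $i$ and $k$. Therefore
\[
\phi(z_n/K)\;\leqslant\;2\sum_{k=1}^\infty b_k^{p_k}\;\leqslant\;2\sum_{k=1}^\infty k^{-1}K^{-p_k},
\]
and again (b) follows by convexity.
\end{example}

\section{Examples among $C(K)$ spaces}

Let $\mathscr{K}_0$ be the class of non-empty finite discrete spaces. For an ordinal $\alpha>0$, let $\mathscr{K}_\alpha$ consist of the non-empty compact Hausdorff spaces $K$ having a finite subset $T$ such that $K\setminus T$ is a topological sum of members of $\bigcup_{\beta<\alpha}\mathscr{K}_\beta$. These classes increase with $\alpha$, and each is closed under finite sums. Write $\mathscr{K}$ for their union. By induction, every member of $\mathscr{K}$ is scattered and is a countable union of relatively discrete subsets.

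The class $\mathscr{K}$ contains the one-point compactification of any sum of its members. It therefore contains spaces of arbitrarily large Cantor--Bendixson height: at each stage, compactify the sum of infinitely many copies of each space already built. (By \cite[Theorem 3]{bl}, it contains every non-empty scattered, hereditarily paracompact compact space.) The tree $M_\alpha$ of \cite[Section 6]{st} is a sum of singletons and one-point compactifications of trees $M_\beta$, $\beta<\alpha$, so the next result includes \cite[Theorem 6.3]{st}. The induction follows the plan of that theorem.

\begin{thm}
If $L$ is a topological sum of members of $\mathscr{K}$, then all equivalent norms on $C_0(L)$ are approximable. In particular, this is true of $C(K)$ for every $K\in\mathscr{K}$.
\end{thm}

\begin{proof}
For a locally compact space $L$, let $A(L)\subseteq C_0(L)^*$ be the span of the Dirac measures. Call $L$ \emph{good} if, for each non-empty $w^*$-compact $C\subseteq C_0(L)^*$ and each $\ep>0$, some $A(L)$-attaining set lies between $C$ and $C+\ep B_{C_0(L)^*}$.

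Suppose that $L$ is the sum of non-empty compact spaces $K_\gamma$, and let $P_\gamma$ be multiplication by the indicator function of $K_\gamma$. As $C_0(L)^*$ is the $\ell_1$-sum of the spaces $C(K_\gamma)^*$, properties (1)--(3) hold, $\rho(F)=|F|$, and $\theta(f)=\sum_\gamma\n{f_\gamma}=\n{f}$. Moreover, $W_F$ is the dual of $C(\bigcup_{\gamma\in F}K_\gamma)$, with its usual norm and $w^*$-topology. Hence, if all finite unions of the $K_\gamma$ are good, then $(A(K_\gamma))_\gamma$ is admissible and, by Theorem \ref{main}, $L$ is good.

We show by induction on $\alpha$ that every $K\in\mathscr{K}_\alpha$ is good. For $\alpha=0$ this is trivial. Let $\alpha>0$ and take $T$ as in the definition. If $T$ is empty, then $K$ is a finite sum and belongs to an earlier class. Otherwise, let $L$ be the topological sum of $K\setminus T$ and $T$, which is good by the inductive hypothesis and the previous paragraph. Being compact and scattered, $K$ is zero-dimensional, so there is a continuous retraction $\pi:K\to T$. Setting $Jx=x-x\circ\pi$ on $K\setminus T$ and $Jx=x$ on $T$ defines an isomorphism $J$ of $C(K)$ onto $C_0(L)$. Since
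\[
J^*\delta_s=\delta_s-\delta_{\pi(s)}\quad(s\notin T)\qquad\text{and}\qquad J^*\delta_t=\delta_t\quad(t\in T),
\]
the adjoint maps $A(L)$ onto $A(K)$. It follows that $K$ is good.

Finally, let $L$ be the sum of spaces $K_\gamma\in\mathscr{K}$. By the above, $(A(K_\gamma))_\gamma$ is admissible and $\theta$ is finite. The Dirac measures on $K_\gamma$ form a $w^*$-compact set that is a countable union of $w^*$-discrete, and hence $w^*$-LRC, sets. By Theorem \ref{quoted2}, each $A(K_\gamma)$ is $\sigma$-$w^*$-LRC and $w^*$-$K_\sigma$, so Corollary \ref{norms} completes the proof.
\end{proof}

\end{document}
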